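\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\def\A{\mathbb A}
\def\C{\mathbb C}
\def\G{\mathbb G}
\def\P{\mathbb P}
\def\Ql{\overline{\mathbb Q}_{\ell}}
\def\O{\mathcal O}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\F{\mathcal F}
\def\Bm{\mathbf B_{-}}
\def\Sym{\operatorname{Sym}}
\def\IC{\operatorname{IC}}
\def\e{\varepsilon}

\begin{document}

\title[Skew-symmetric degeneracy loci of big bundles]
{Nonemptiness and connectedness of skew-symmetric degeneracy loci
of big vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a skew-symmetric form of rank at most $r$, with values in a line
bundle $L$, on a rank $N$ vector bundle $V$ over a $d$-dimensional projective
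variety. Graham proved over $\C$ that if $\Lambda^2V^*\otimes L$ is ample and
$d>2(N-r)$, then the rank drops below $r$ somewhere. We show that it is enough
for this bundle to be big in the sense of Viehweg, a condition which can be
checked at a single point. More generally, for even $s<r$ the locus where the
rank is at most $s$ is nonempty if $d\ge\binom{N-s}{2}-\binom{N-r}{2}$. It is
connected if the inequality is strict and the bundle is also nef. These bounds
are sharp and hold in every characteristic. As an application we obtain a lower
bound for the degree of a degeneracy locus.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we extend Graham's nonemptiness theorem for skew-symmetric
degeneracy loci \cite{Gra:05} from ample bundles to big bundles, and prove a
corresponding connectedness theorem. Like the arguments of Sommese, Fulton,
Lazarsfeld, Tu, Ilic, Landsberg and Graham (\cite{Som:78}, \cite{FuLa:81},
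\cite{Laz:84}, \cite{Tu:89}, \cite{IlLa:99}, \cite{Gra:05}), ours rests on the
vanishing of the cohomology of an affine variety above its dimension. For a big
bundle the relevant variety is no longer affine. However, only one cohomology
class is needed, and it is supported over a point of the base, which we are
free to move.

We begin with a special case that can be stated in terms of matrices.

\begin{Thm}\label{t.application}
Let $L,L_1,\ldots,L_N$ be line bundles on a projective variety $X$ such that
$L\otimes L_i\otimes L_j$ is big for all $i\ne j$. If a skew-symmetric matrix
with entries $f_{ij}\in H^0(X,L\otimes L_i\otimes L_j)$ has the same rank $r>0$
at every point, then $\dim X\le 2(N-r)$.
\end{Thm}

A vector bundle $E$ on a projective variety $X$ is called {\em big} (in the
sense of Viehweg, or V-big) if $\Sym^aE\otimes A^{-1}$ is generated by global
sections at some point of $X$, for some $a>0$ and some ample line bundle $A$.
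The {\em non-nef locus} $\Bm(E)\subset X$ is defined as follows:
$x\notin\Bm(E)$ if for every ample $A$ and every $a>0$ there is a $b>0$ such
that $\Sym^{ab}E\otimes A^b$ is generated by global sections at $x$. It is
empty if $E$ is nef. See \cite{BKK:15} for these notions.

Given a skew-symmetric form on a vector bundle over $X$ and an even integer
$s$, we write $X_s$ for the locus where the rank is at most $s$. Its scheme
structure is defined by the Pfaffians of size $s+2$. Our main result is the
following.

\begin{Thm}\label{t.main}
Let $X$ be a projective variety of dimension $d$ over an algebraically closed
field, $V$ a vector bundle of rank $N$ on $X$, and $L$ a line bundle. Let
$0\le s<r\le N$, with $r$ and $s$ even, and put
$$
c=\binom{N-s}{2}-\binom{N-r}{2}.
$$
Let $\omega$ be an $L$-valued skew-symmetric form on $V$ whose rank is
everywhere at most $r$. Assume that $E=\Lambda^2V^*\otimes L$ is big.
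\begin{enumerate}
\item If $d\ge c$, then $X_s$ is nonempty, and $\dim X_s\ge d-c$.
\item If $d>c$, then at most one connected component of $X_s$ is not contained
in $\Bm(E)$. In particular, if $E$ is nef and big, then $X_s$ is connected.
\end{enumerate}
\end{Thm}

For $s=r-2$ we have $c=2(N-r)+1$, which gives the next statement.

\begin{Cor}\label{c.constant}
If $\Lambda^2V^*\otimes L$ is big and $\omega$ has constant rank $r>0$, then
$d\le 2(N-r)$.
\end{Cor}

For ample bundles over $\C$, this corollary is the main theorem of
\cite{Gra:05}. It implies Theorem \ref{t.application}, because a direct sum of
big line bundles is big by Kodaira's lemma. Neither inequality in Theorem
\ref{t.main} can be improved, and the exception made for $\Bm(E)$ is necessary
(Remark \ref{r.sharp}).

When $E$ is ample and no bound on the rank is imposed, nonemptiness is due to
Fulton and Lazarsfeld \cite{FuLa:83}, and connectedness to Tu \cite{Tu:89} over
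$\C$ and to Lodh \cite{Lod:23} in positive characteristic; see also
\cite{FlUl:05}. A connectedness theorem for general maps of bounded rank, again
under ampleness, is in \cite[\S 1]{Deb:98}. The closest results for big bundles
that we know of are those of Buttinelli, Lopez and Vacca \cite{BLV:25}. They
consider the first degeneracy locus of a map from a trivial bundle to a big and
globally generated bundle on a smooth complex variety. They prove that it is
nonempty, and that it is connected in certain cases of codimension at most $2$.

Two of the usual tools are unavailable for bundles that are merely big. First,
Chern classes need not be positive. If $F$ is the exceptional divisor of the
blow-up of $\P^3$ along a line, then $L=\O(2)\otimes\O(F)$ is big but
$c_3(L^{\oplus3})=0$. Second, we cannot descend from $r$ to $s$ one step at a
time, since $E$ need not be big on any component of $X_{r-2}$.

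The theorem has a version for partially positive bundles. Say that $E$ is
{\em generically $e$-ample} if there are an integer $a>0$ and a nonempty open
set $X^+\subset X$ such that $\O_{\P(E^*)}(a)$ has no base points over $X^+$,
and the morphism it defines on $\P(E^*)|_{X^+}$ has fibers of dimension at most
$e$. When $X^+=X$ this is Sommese's $e$-ampleness \cite{Som:78}.

\begin{Thm}\label{t.mainweak}
In the setting of Theorem \ref{t.main}, suppose that $E$ is generically
$e$-ample rather than big.
\begin{enumerate}
\item If $d\ge c+e$, then $X_s$ is nonempty, and $\dim X_s\ge d-c-e$.
\item If $d>c+e$ and $\O_{\P(E^*)}(1)$ is semiample, then $X_s$ is connected.
\end{enumerate}
\end{Thm}

Unlike ampleness, bigness is preserved by blowing up. For this reason Theorem
\ref{t.main} has quantitative consequences, even for ample bundles. For an
irreducible component $T$ of $X_s$, let $\mu_T$ be the Samuel multiplicity of
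the ideal of $X_s$ in the local ring $\O_{X,T}$.

\begin{Thm}\label{t.degree}
Keep the notation of Theorem \ref{t.main}. Let $A$ be an ample line bundle such
that $E\otimes A^{-1}$ is nef, or more generally such that
$\Bm(E\otimes A^{-1})$ is not dense. If $\dim X_s=d-c\ge0$, then
$$
\sum_{\dim T=d-c}\mu_T\deg_AT\ \ge\ \deg_AX .
$$
\end{Thm}

For $s=0$ this inequality is sharp for all $N$ and $r$. For $s>0$ we have not
determined the best constant that can be put in front of $\deg_AX$.

Section \ref{s.prelim} constructs the cohomology class mentioned above; no
positivity is used there. Theorems \ref{t.main} and \ref{t.mainweak} are proved
in Section \ref{s.main}, and Theorem \ref{t.degree} in Section \ref{s.degree}.

\medskip

{\em Conventions and notation.} The ground field is algebraically closed, of
any characteristic. Varieties are reduced and irreducible, and skew-symmetric
means alternating. We write $\P(V)$ and $\G_t(V)$ for the bundles of lines and
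of $t$-planes in $V$, and we omit pullbacks from the notation when no confusion
can arise. Cohomology is \'etale cohomology with coefficients in $\Ql$, where
$\ell$ is invertible in the field, and Tate twists are ignored. Over $\C$ one
may use singular cohomology instead. The intersection complex $\IC_M$ is
normalized to be the constant sheaf in degree $0$ on the smooth locus of $M$.

\section{Preliminaries}\label{s.prelim}

A bounded constructible complex $\F$ belongs to ${}^pD^{\le n}$ if the support
of $\mathcal H^i(\F)$ has dimension at most $n-i$ for all $i$. We will use three
standard facts.

\begin{enumerate}
\item[(A)] If $\phi:U\to\A^l$ has fibers of dimension at most $e$ and
$\F\in{}^pD^{\le n}$ is a complex on $U$, then $H^i(\A^l,R\phi_!\F)=0$ for
$i>n+e$. This is Artin's vanishing theorem, applied to
$R\phi_!\F\in{}^pD^{\le n+e}$ \cite[4.1.1, 4.2.4]{BBD:82}.
\item[(B)] If $p$ is a projective morphism from a smooth variety, then
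$Rp_*\Ql$ is a direct sum of shifts of intersection complexes of local systems
on subvarieties \cite[5.3.8, 5.4.5, 6.2.5]{BBD:82}. We need this only for
morphisms defined over the prime field.
\item[(C)] If $\Delta$ is a smooth curve, then a complex on
$\Gamma\times\Delta$ which is pulled back from $\Gamma$ is locally acyclic over
$\Delta$, so it has no vanishing cycles \cite[Th.~finitude, 2.16]{Del:77}.
\end{enumerate}

Throughout the paper we put
$$
t=r-s,\qquad m=s/2 .
$$
Let $V$ be a vector bundle of rank $N\ge t$ and $L$ a line bundle on some base.
Let
$$
M(V)\subset\P(\Lambda^2V\otimes L^*)
$$
be the bundle of bivectors of rank at most $t$, and $M^\circ(V)$ the open
subset where the rank equals $t$. The fibers of $M(V)$ have dimension
\begin{equation}\label{e.dim}
t(N-t)+\binom t2-1=st+c-1 .
\end{equation}
Let $S$ be the tautological subbundle on $\G_t(V)$, and put
$\tilde M(V)=\P(\Lambda^2S\otimes L^*)$. The natural map
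$\nu:\tilde M(V)\to M(V)$ is an isomorphism over $M^\circ(V)$. Define
$$
\kappa=c_t(S^*)^m\in H^{st}(\tilde M(V)).
$$

\begin{Lemma}\label{l.kappa}
Suppose that the base is a point.
\begin{enumerate}
\item If $V'\subset V$ has codimension $m$, then $\kappa$ vanishes on
$\nu^{-1}(M(V)-M(V'))$.
\item If $\dim V=r$, then $\kappa$ has nonzero pullback to the variety
$C^\circ\subset\Lambda^2V$ of bivectors of rank exactly $t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) On this open set $S$ is nowhere contained in $V'$. The $m$ equations of $V'$
therefore give a nowhere vanishing section of $(S^*)^{\oplus m}$, whose top
Chern class is $\kappa$.

(2) Choose a symplectic form on $V$ and a symplectic basis $v_i,v_i'$
$(1\le i\le r/2)$. The diagonal torus $\mathbb T\subset Sp_r$ fixes
$\sum_{i\le t/2}v_i\wedge v_i'$, so we have an orbit map
$Sp_r/\mathbb T\to C^\circ$. Let $x_i$ be the first Chern class of the line
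bundle on $Sp_r/\mathbb T$ corresponding to $v_i$. The pullback of $S$ has Chern
roots $\pm x_1,\ldots,\pm x_{t/2}$, so $\kappa$ pulls back to
$\pm(x_1\cdots x_{t/2})^s$.

Now $Sp_r/\mathbb T$ is a bundle of affine spaces over the variety of isotropic
flags, which is a tower of projective bundles with fibers
$\P^{r-1},\P^{r-3},\ldots,\P^1$. Hence the monomials $\prod x_i^{a_i}$ with
$0\le a_i\le r-2i+1$ form a basis of its cohomology. Our monomial is one of
these, since $s=r-t$.
\end{proof}

The next lemma is based on Tu's method \cite{Tu:89} of detecting the condition
$\operatorname{rank}\le 2m$ by isotropic subspaces of codimension $m$.

\begin{Lemma}\label{l.summand}
Let $W$ be a vector bundle of rank $r$ and $L$ a line bundle on a smooth
variety, all defined over the prime field. Let $S'$ be the tautological
subbundle on $G=\G_{r-m}(W)$, let $D=\P(\Lambda^2S'\otimes L^*)$, and let
$p:D\to\P(\Lambda^2W\otimes L^*)$ be the natural map. Then $\IC_{M(W)}$ is a
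direct summand of $Rp_*\Ql[2m^2]$.
\end{Lemma}

\begin{proof}
For even $q$ with $2\le q\le r-m$, let $O_q$ be the locus of bivectors of rank
$q$. These loci cover the image of $p$. Over $O_q$, the map $p$ is a Grassmann
bundle of relative dimension $f_q=m(r-m-q)$. If the base has dimension $n$, then
$$
\dim O_q+2f_q=n-1+2m(r-m)+\tfrac12\,q(2t-1-q).
$$
This is largest when $q=t$, where its value is $n'=\dim O_t+2m^2$. Therefore
$Rp_*\Ql\in{}^pD^{\le n'}$. By (B), $Rp_*\Ql$ is a sum of complexes
$\IC_T(\mathcal L)[-i]$, and each of them must satisfy $\dim T+i\le n'$.

The sheaf $R^{2m^2}p_*\Ql$ is constant of rank one on $O_t$. Consider the summand
$\IC_T(\mathcal L)[-i]$ which accounts for it at the generic point of $O_t$. If
$T$ were strictly larger than $\overline{O_t}=M(W)$, the support condition for
intersection complexes would give $\dim O_t+(2m^2-i)<\dim T$. This says that
$n'<\dim T+i$, which is false. Hence $T=M(W)$, $i=2m^2$, and $\mathcal L$ is
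constant of rank one.
\end{proof}

Now let $X$, $V$, $L$ and $\omega$ be as in Theorem \ref{t.main}, with no
assumption on $E$. Put $M=M(V)\subset\P(E^*)$. The form $\omega$ is a section of
$\O_{\P(E^*)}(1)$; let $Z\subset M$ be its zero locus on $M$. Let
$\gamma\in H^{2d}(X)$ be the class of a smooth point.

\begin{Prop}\label{p.class}
Assume that the generic rank of $\omega$ is $r$. There exist a complex
$\I\in{}^pD^{\le\dim M}$ on $M$ and a class $\beta\in H^{st}(M,\I)$ with the
following properties.
\begin{enumerate}
\item For every geometric point $x$ of $X$ and every subspace $V'\subset V_x$ of
codimension $m$, the restriction of $\beta$ to $M_x-M(V')$ is zero.
\item If $\gamma\beta$ is the image of a class
$\lambda\in H_Z^{2d+st}(M,\I)$, then $X_s$ is nonempty.
\item If $\lambda$ is as in {\rm(2)} and $X_s$ is the union of disjoint closed
sets $X'$ and $X''$, then $\lambda$ cannot vanish both over $X-X'$ and over
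$X-X''$.
\end{enumerate}
\end{Prop}

\begin{proof}
After twisting by a very ample line bundle, $V$ and $L$ become globally
generated. Hence they are pulled back from bundles, again denoted $V$ and $L$,
on a product $B$ of Grassmannians. Over $B$, fact (B) provides morphisms
\begin{equation}\label{e.split}
\IC_{M(V)}\longrightarrow R\nu_*\Ql\longrightarrow\IC_{M(V)}
\end{equation}
which are the identity over $M^\circ(V)$. Let $\I$ be the pullback of
$\IC_{M(V)}$ to $M$. Locally on $X$, the variety $M$ is a product and $\I$ is
pulled back from the intersection complex of the fiber, so
$\I\in{}^pD^{\le\dim M}$. Let $\beta$ be the pullback of the image of $\kappa$
under the second map in \eqref{e.split}. Property (1) follows from Lemma
\ref{l.kappa}(1) and proper base change.

To prove (2) and (3), we transfer $\beta$ to the variety $D$ of Lemma
\ref{l.summand}. Let $B'\to B$ be the smooth variety parametrizing
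decompositions $V_b=K\oplus W$ with $\dim W=r$. The natural map $\iota$ from
$M(W)$ (over $B'$) to $M(V)$ (over $B$) lifts to a map
$\tilde M(W)\to\tilde M(V)$. Using \eqref{e.split} for $V$ and for $W$, we get a
morphism
\begin{equation}\label{e.compare}
\iota^*\IC_{M(V)}\longrightarrow\iota^*R\nu_{V*}\Ql\longrightarrow
R\nu_{W*}\Ql\longrightarrow\IC_{M(W)}
\end{equation}
which is the identity over $M^\circ(W)$. (Such morphisms are constructed in
general in \cite{BBFGK:95}.) We compose it with the split injection
$\IC_{M(W)}\to Rp_*\Ql[2m^2]$.

The radical of $\omega$ defines a section of $\G_{N-r}(V)$ over a dense open
subset of $X$. Let $Y_1$ be the closure of this section. The tautological
subbundle $K$ on $Y_1$ lies in the radical of $\omega$ at every point. Let
$Y\to Y_1$ be the bundle of complements $W$ to $K$. Since $Y_1\to X$ is proper
and birational and $Y\to Y_1$ is a bundle of affine spaces, $\gamma$ has nonzero
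pullback to $Y$. At each point of $Y$, the forms $\omega$ and $\omega|_W$ have
the same rank.

From now on $D\to G$ denotes the pullback of the bundles of Lemma
\ref{l.summand} by $Y\to B'$. Let $Z'\subset D$ be the zero locus of $\omega$.
For $U\subset X$ open, a subscript $U$ denotes the inverse image of $U$. By
proper base change, our composite morphism induces maps
$$
\rho:H^i(M_U,\I)\to H^{i+2m^2}(D_U),\qquad
\rho:H^i_Z(M_U,\I)\to H^{i+2m^2}_{Z'}(D_U).
$$
They are $H^*(X)$-linear, and commute with shrinking $U$ and with forgetting
supports. Let $\zeta=c_1(\O_D(1))$. By the projective bundle formula,
$H^*(D_U)$ is a free $H^*(G_U)$-module with basis $\zeta^j$,
$0\le j<\binom{r-m}{2}$. Let
$$
\e:H^i(D_U)\to H^i(G_U)
$$
be the map taking the coefficient of $\zeta^0$. It commutes with the
Mayer--Vietoris sequences of open covers of $X$. We make two claims.

The first claim is that
\begin{equation}\label{e.nonzero}
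\e\rho(\gamma\beta)\ne0 .
\end{equation}
Fix $y\in Y$, and suppose that $\e\rho(\beta)$ vanishes on the fiber $G_y$. Then
$\rho(\beta)|_{D_y}$ is a multiple of $\zeta$, so it becomes zero after the base
change $\Lambda^2W_y-\{0\}\to\P(\Lambda^2W_y)$. Because
$\IC_{M(W)}\to Rp_*\Ql[2m^2]$ is split, the image of $\beta$ under
\eqref{e.compare} also becomes zero after this base change. But on $C^\circ$
that image is $\kappa$, which contradicts Lemma \ref{l.kappa}(2). So
$\e\rho(\beta)$ is nonzero on $G_y$. Its degree is $st+2m^2=2\dim G_y$, so its
pushforward to $Y$ is a nonzero constant. By the projection formula,
$\e\rho(\gamma\beta)$ pushes forward to a nonzero multiple of $\gamma$. This
proves \eqref{e.nonzero}.

The second claim is that if $U$ does not meet $X_s$, then
\begin{equation}\label{e.kill}
\e\ \mbox{ vanishes on the image of }\ H^*_{Z'}(D_U)\to H^*(D_U).
\end{equation}
Indeed, over $U$ the form $\omega|_W$ has rank greater than $2m$, so it has no
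isotropic subspace of codimension $m$. Hence $Z'$ meets each fiber of
$D_U\to G_U$ in a hyperplane, and $D_U-Z'\to G_U$ is a bundle of affine spaces.
Since $\zeta$ vanishes on $D_U-Z'$, the map $\e$ is identified with restriction
to $D_U-Z'$. This proves \eqref{e.kill}.

If $X_s$ is empty and $\lambda$ exists, then \eqref{e.kill} with $U=X$
contradicts \eqref{e.nonzero}. This proves (2). For (3), note that $X-X'$ and
$X-X''$ cover $X$ and intersect in $U=X-X_s$. If $\lambda$ vanishes over both,
then $\rho(\lambda)=\partial\xi$ for some $\xi\in H^*_{Z'}(D_U)$, where
$\partial$ is the Mayer--Vietoris boundary map. Let $\bar\xi$ be the image of
$\xi$ in $H^*(D_U)$. Then $\e\rho(\gamma\beta)=\partial\e(\bar\xi)=0$ by
\eqref{e.kill}, again contradicting \eqref{e.nonzero}.
\end{proof}

\section{Proofs of the main results}\label{s.main}

We prove Theorems \ref{t.main} and \ref{t.mainweak} together. There is nothing
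to prove if $X_s=X$. Otherwise we may replace $r$ by the generic rank of
$\omega$, since this does not increase $c$. Thus Proposition \ref{p.class}
applies.

In the case of Theorem \ref{t.main}, choose $a_0>0$, an ample line bundle $A$,
and a nonempty open set $X^+$ over which $\Sym^{a_0}E\otimes A^{-1}$ is
generated by global sections. If $A^j$ is very ample, then products of sections
of $(\O(a_0)\otimes A^{-1})^j$ and of $A^j$ have no common zero on
$\P(E^*)|_{X^+}$ and separate its points. Hence $E$ is generically $0$-ample,
and we put $e=0$. In the case of Theorem \ref{t.mainweak}, let $X^+$ be as in
the definition of generic $e$-ampleness. In both cases we may assume that $X^+$
is smooth. If the condition in that definition holds for $a$, then it holds for
all multiples of $a$.

\subsection{Nonemptiness}\label{ss.nonempty}
Fix such an $a$, and a basis $u_0,\ldots,u_l$ of $H^0(\P(E^*),\O(a))$ with
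$u_0=\omega^a$. Let $M^+\subset M$ be the inverse image of $X^+$. The $u_i$
define a morphism $\phi$ from $M^+\cup(M-Z)$ to $\P^l$. Let
$$
\Gamma\subset M\times\P^l
$$
be the closure of its graph, and $g:\Gamma\to M$ the projection. Let
$y_0,\ldots,y_l$ be the coordinates on $\P^l$, and let $\Gamma_\infty\subset\Gamma$
be the locus $y_0=0$. The map $g$ is an isomorphism over $M^+\cup(M-Z)$, so
$g(\Gamma_\infty)\subset Z$.

View $M^+$ as an open subset of $\Gamma$, and let $\J$ be the extension by zero
of $\I|_{M^+}$ to $\Gamma$. The projection $\Gamma-\Gamma_\infty\to\A^l$ is
proper, so
$$
H^i(\Gamma-\Gamma_\infty,\J)=H^i\bigl(\A^l,R\phi_!(\I|_{M^+-Z})\bigr).
$$
By \eqref{e.dim}, $\dim M=d+st+c-1$. Thus (A) gives
\begin{equation}\label{e.vanish}
H^i(\Gamma-\Gamma_\infty,\J)=0\quad\mbox{for }\ i\ge d+st+c+e .
\end{equation}

We may regard $\gamma$ as the class of a point in $H^{2d}_c(X^+)$. Its product
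with $\beta$ is then a class
$$
\alpha\in H_c^{2d+st}(M^+,\I)=H^{2d+st}(\Gamma,\J).
$$
Since $g$ is proper, $Rg_*\J$ is the extension by zero of $\I|_{M^+}$ to $M$,
and so it maps to $\I$. We obtain a commutative diagram
\begin{equation}\label{e.square}
\begin{array}{ccc}
H^{2d+st}_{\Gamma_\infty}(\Gamma,\J)&\longrightarrow&H^{2d+st}(\Gamma,\J)\\[2pt]
\downarrow&&\downarrow\\[2pt]
H^{2d+st}_Z(M,\I)&\longrightarrow&H^{2d+st}(M,\I),
\end{array}
\end{equation}
compatible with restriction over open subsets of $X$, in which $\alpha$ maps to
$\gamma\beta$.

Suppose that $d\ge c+e$. By \eqref{e.vanish}, $\alpha$ vanishes on
$\Gamma-\Gamma_\infty$, so it lifts to the upper left group in \eqref{e.square}.
Therefore $\gamma\beta$ lifts to the lower left group, and $X_s$ is nonempty by
Proposition \ref{p.class}(2).

If we had $\dim X_s<d-c-e$, then a general linear section of $X$ of dimension
$c+e$ would miss $X_s$ and would have a component meeting $X^+$. The bundle $E$
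is generically $e$-ample on such a component, so this contradicts what we have
just shown. This proves part (1) of both theorems.

\subsection{Connectedness}\label{ss.connected}
By construction, $\alpha$ is supported over any chosen point of $X^+$. We now
let this point tend to a point of $X_s$.

\begin{Lemma}\label{l.support}
Let $z\in X_s$. Assume either that $\O_{\P(E^*)}(1)$ is semiample, or that we are
in the case of Theorem \ref{t.main} and $z\notin\Bm(E)$. If $a$ is sufficiently
divisible, then $\alpha$ vanishes on the complement of a closed subset of
$\Gamma_\infty$ lying over $z$.
\end{Lemma}

\begin{proof}
Choose a smooth affine curve $\Delta$, a point $0\in\Delta$, and a morphism
$h:\Delta\to X$ with $h(0)=z$ and $h(\Delta-\{0\})\subset X^+$. After shrinking
$\Delta$, we may assume that $h^*V$ is trivial and that the ideal of $0$ is
generated by a function $\tau$. Since $\omega_z$ has rank at most $2m$, it has an
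isotropic subspace of codimension $m$. Extend this to a subbundle
$V'\subset h^*V$, and put
$$
Q=M(V')\subset M\times\Delta .
$$
The restriction of $\omega$ to $Q$ is divisible by $\tau$. Let $Q_0$ be the fiber
of $Q$ over $0$.

Let $\mathfrak b_a\subset\O_Q$ be the pullback of the base ideal of
$\O_{\P(E^*)}(a)$. We claim that for sufficiently divisible $a$, in local
trivializations near $Q_0$,
\begin{equation}\label{e.ideal}
\omega^a\in\tau\,\mathfrak b_a .
\end{equation}
It is enough to find one such $a$, because
$\mathfrak b_a^j\subset\mathfrak b_{aj}$. In the semiample case we can make
$\mathfrak b_a$ the unit ideal. In the other case, the base ideal of
$\O(a_0)\otimes A^{-1}$ pulls back to an ideal with no zeros on $Q-Q_0$, which
therefore contains $\tau^n$ for some $n>0$. Since $z\notin\Bm(E)$, there is a
$b>0$ such that $\O(nb)\otimes A^b$ has no base points over $z$. Take
$a=(n+a_0)b$, so that
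$$
\O(a)=\bigl(\O(nb)\otimes A^b\bigr)\otimes\bigl(\O(a_0)\otimes A^{-1}\bigr)^b .
$$
Then $\tau^{nb}\in\mathfrak b_a$ near $Q_0$. As $\omega^a$ is divisible by
$\tau^a$ and $a>nb$, the claim follows. (A similar estimate underlies Wilson's
theorem on nef and big divisors; see \cite[\S 2.3]{Laz:04}.)

We have $Q-Q_0\subset M^+\times\Delta\subset\Gamma\times\Delta$. Let $\Sigma$ be
the closure of $Q-Q_0$ in $\Gamma\times\Delta$; it is contained in
$Q\times\P^l$. By \eqref{e.ideal}, near any point of $Q_0$ we can write
$u_0=\tau\sum w_iu_i$ with regular functions $w_i$ on $Q$. The equation
$y_0=\tau\sum w_iy_i$ then holds on the part of $\Sigma$ over this neighborhood.
So the fiber $\Sigma_0$, which lies over $z$, is contained in $\Gamma_\infty$.

It remains to show that $\alpha$ vanishes on $\Gamma-\Sigma_0$. Let
$\Omega=(\Gamma\times\Delta)-\Sigma$, and let $\eta$ be a geometric generic point
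of $\Delta$. After extending the ground field, $x=h(\eta)$ is a closed point of
$X^+$, and $\gamma$ is its class. By Proposition \ref{p.class}(1),
$\beta|_{M_x}$ lifts to a class with support in $M(V'_\eta)=\Sigma_\eta$. The cup
product
$$
H^{2d}_{M_x}(M^+)\otimes H^{st}_{\Sigma_\eta}(M_x,\I)\longrightarrow
H^{2d+st}_{\Sigma_\eta}(M^+,\I)=H^{2d+st}_{\Sigma_\eta}(\Gamma,\J)
$$
now shows that $\alpha$ vanishes on $\Omega_\eta$. By (C), the complex of nearby
cycles of $\J$ on $\Omega_0$ is $\J$ itself. Hence there is a map
$H^*(\Omega_\eta,\J)\to H^*(\Omega_0,\J)$ compatible with restriction from
$\Omega$. It follows that $\alpha$ vanishes on $\Omega_0=\Gamma-\Sigma_0$.
\end{proof}

Suppose now that $d>c+e$ and that part (2) of one of the theorems fails. Then
$X_s$ is the union of disjoint closed sets $X'$ and $X''$, containing points
$z'$ and $z''$ to which Lemma \ref{l.support} applies. Choose $a$ divisible
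enough for both points. The lemma gives two lifts of $\alpha$ to
$H^{2d+st}_{\Gamma_\infty}(\Gamma,\J)$, one vanishing over $X-\{z'\}$ and the
other over $X-\{z''\}$. By \eqref{e.vanish} with $i=2d+st-1$, the top map in
\eqref{e.square} is injective, so the two lifts are equal. Their common image
$\lambda\in H_Z^{2d+st}(M,\I)$ lifts $\gamma\beta$, and vanishes over both
$X-X'$ and $X-X''$. This contradicts Proposition \ref{p.class}(3), and Theorems
\ref{t.main} and \ref{t.mainweak} are proved. \qed

\begin{Rem}\label{r.sharp}
Let $SS_r(N)$ be the projective variety of skew-symmetric $N\times N$ matrices of
rank at most $r$, with $V$ trivial and $L=\O(1)$. A general linear section of
dimension $c-1$ misses $SS_s(N)$. For $s>0$, one of dimension $c$ meets it in
$\deg SS_s(N)>1$ points. So the inequalities in Theorem \ref{t.main} are sharp.
Products with $\P^e$ show the same for Theorem \ref{t.mainweak}.

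Next, take any example with $E$ ample, $d>c$ and $X_s\ne X$, and blow up a smooth
point outside $X_s$. Let $F$ be the exceptional divisor. Replace $L$ by $L(F)$
and multiply $\omega$ by the equation of $F$. The new bundle is big, and $F$ is a
second connected component of the degeneracy locus. Thus bigness alone does not
imply connectedness.
\end{Rem}

\begin{Rem}\label{r.defect}
It is not enough to assume that the line bundle $\O_{\P(E^*)}(1)$ is big. On
$X=\P^5$, let $V=\O(-1)^{\oplus2}\oplus\O^{\oplus2}$ and $L=\O$, with a symplectic
form on the trivial summand. The rank is constant, and $d=5>4=2(N-r)$. Here
$E=\O(2)\oplus\O(1)^{\oplus4}\oplus\O$. The line bundle $\O_{\P(E^*)}(1)$ defines a
morphism which contracts one $\P^5$ in the $10$-dimensional variety $\P(E^*)$ and
is injective elsewhere.

This bundle has defect $0$ in the sense of \cite{Gra:05}. So the generalization
to bundles with defect, as stated in Theorem 1.4 of the arXiv version of that
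paper, needs a correction: the defect must be measured on $\G_2(V)$, since it
can increase on restriction from $\P(E^*)$. The main theorem of \cite{Gra:05} is
not affected.
\end{Rem}

\section{Application: Degrees of degeneracy loci}\label{s.degree}

We need three elementary properties of bigness. The first is immediate from the
definition. The second follows from Kodaira's lemma \cite[\S 2.2]{Laz:04},
because the pullback of an ample line bundle is then big.
\begin{enumerate}
\item[(i)] If $E$ is big and $E\to E'$ is generically surjective, then $E'$ is
big.
\item[(ii)] The pullback of a big bundle by a generically finite surjective
morphism of projective varieties is big.
\item[(iii)] Let $f:Y\to X$ be a morphism of projective varieties with
$f(Y)\not\subset\Bm(E)$, and let $L'$ be a big line bundle on $Y$. Then
$f^*E\otimes L'$ is big.
\end{enumerate}
To see (iii), take ample line bundles $A$ on $X$ and $A'$ on $Y$. Choose $a$ so
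that $(L')^a\otimes f^*A^{-1}\otimes(A')^{-1}$ has a nonzero section, and then $b$
so that $\Sym^{ab}E\otimes A^b$ is generated at a point of $f(Y)$. Then
$\Sym^{ab}(f^*E\otimes L')\otimes(A')^{-b}$ is generated at a general point.

The following form of the nonemptiness theorem has no positivity hypothesis.

\begin{Prop}\label{p.blowup}
Let $\omega$ be a section of $E=\Lambda^2V^*\otimes L$ of rank at most $r$ on a
projective variety $X$ of dimension $d\ge c$, with $X_s\ne X$. Let
$f:\tilde X\to X$ be the blow-up of $X_s$, and $F$ the exceptional divisor. Then
$f^*E\otimes\O(-F)$ is not big.
\end{Prop}

\begin{proof}
Let $I_j$ be the ideal generated by the Pfaffians of $\omega$ of size $2j$. Pass
to a birational model $Y$ of $\tilde X$ on which $I_1,\ldots,I_{m+1}$ become
invertible. Locally on $Y$, we can factor out a generator of $I_1$, split off a
hyperbolic plane, and repeat. This gives an orthogonal decomposition
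$$
V=U_1\oplus\cdots\oplus U_{m+1},\qquad
\omega=f_1\omega_1+\cdots+f_{m+1}\omega_{m+1}.
$$
Here $U_j$ has rank $2$ and $\omega_j$ is symplectic for $j\le m$, the form
$\omega_{m+1}$ vanishes nowhere, $f_j$ divides $f_{j+1}$, and
$I_j=(f_1\cdots f_j)$. In particular, the $f_j$ are local equations of globally
defined effective Cartier divisors $F_1\le\cdots\le F_{m+1}$, whose sum is the
pullback of $F$.

Replace $Y$ by its normalization in a finite extension of its function field
which contains square roots of the $f_j$ for a finite set of charts covering $Y$.
Then $F_j=2G_j$ for Cartier divisors $G_1\le\cdots\le G_{m+1}$. Define subsheaves
$$
V_i=\{v\in V\mid\omega(v,V)\subset L(-F_i)\},\qquad
V'=\sum_{i=1}^{m+1}V_i(G_i)\subset V(G_{m+1}).
$$
Locally $V_i=\bigoplus_{j<i}(f_i/f_j)U_j\oplus\bigoplus_{j\ge i}U_j$, and so
$V'=\bigoplus_jU_j(G_j)$. Thus $V'$ is a vector bundle, and $\omega$ extends to an
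$L$-valued form on $V'$ whose rank is everywhere greater than $s$ and at most
$r$. By Theorem \ref{t.main}, $\Lambda^2(V')^*\otimes L$ is not big. This bundle
contains $E(-F_{m+1})$, and hence the pullback of $f^*E\otimes\O(-F)$, as a
subsheaf of full rank. The proposition follows from (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.degree}]
Put $\mu=\sum\mu_T\deg_AT$, and suppose that $\mu<\deg_AX$. With notation as in
Proposition \ref{p.blowup}, we have
$$
\mu=(-1)^{c-1}F^c\cdot(f^*A)^{d-c}
$$
by \cite[\S\S 4.2, 4.3]{Ful:84}. Choose $n$ with $A^n$ very ample. Intersecting
$X$ with $d-c$ general members of $|A^n|$ multiplies both $\mu$ and $\deg_AX$ by
$n^{d-c}$, and preserves the hypotheses. So we may assume that $d=c$ and that
$X_s$ is finite, with ideal $I$.

The length of $\O_X/I^q$ is $\mu q^c/c!+O(q^{c-1})$. Hence
$$
h^0(X,A^q\otimes I^q)\ \ge\ (\deg_AX-\mu)\frac{q^c}{c!}+O(q^{c-1}),
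$$
and $f^*A\otimes\O(-F)$ is big. By (iii), so is
$$
f^*E\otimes\O(-F)=f^*(E\otimes A^{-1})\otimes\bigl(f^*A\otimes\O(-F)\bigr).
$$
This contradicts Proposition \ref{p.blowup}.
\end{proof}

For $s=0$, equality holds when $X$ is the projective cone over $SS_r(N)$, with
$V$ trivial and $L=A=\O(1)$. In this case $X_0$ is the vertex, whose multiplicity
is the degree of $X$.

\end{document}
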